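# A tableau formula for graded Springer representations of classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim expressed the total Springer representations of types B, C, D through Kostka–Foulkes polynomials at −1, forgetting the grading and the action of the component group. We give formulas that retain both, for every nilpotent orbit and every block of the generalized Springer correspondence of symplectic and special orthogonal groups. One formula is a positive sum over pairs of semistandard tableaux. The other is a closed raising-operator formula.

## 1. Introduction

### 1.1. Previous results

In type A, the graded multiplicities in the cohomology of a Springer fiber $\mathcal B_x$ are Kostka–Foulkes polynomials. Lascoux and Schützenberger [LS] wrote them as positive sums over tableaux. For types B, C, D, the best results I know are these.

- Kim [K1] computed the ungraded Weyl group representation $H^*(\mathcal B_x)$, without the component group action. He later obtained graded restriction formulas and recursions for Betti numbers [K2].
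- Shoji [S2, S3] introduced Kostka functions attached to symbols, and an alternating raising-operator formula valid under restrictions. Waldspurger [W] and La [La] extended its validity to symplectic Jordan types with only even parts and orthogonal Jordan types with only odd parts.
- For general orbits, the graded multiplicities are computed by the Lusztig–Shoji algorithm [S1, L2] or by Kato's inductive algorithm [Kat].
- For the related double Kostka polynomials, Liu–Shoji [LiS] and Orr–Shimozono [OS2] gave tableau formulas for weights of the form $(\varnothing,\beta)$. Orr and Shimozono [OS1] conjectured catabolism formulas for Kostka–Shoji polynomials of cyclic quivers.

### 1.2. The rule

Fix integers $r\ge2$ and $\sigma\ge0$. Complex classical groups correspond to $r=2$. Let $\mu=(\alpha,\beta)$ be a bipartition of $n$. Choose $m,m'>n$ with $m-m'=\lfloor\sigma/r\rfloor$. The *symbol* of $\mu$ has two rows,
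$$A_i=\alpha_i+\sigma-ri\quad(1\le i\le m),\qquad B_j=\beta_j-rj\quad(1\le j\le m').$$
Let $c(\mu)$ be the weakly decreasing list of all entries. Write $\nu\preceq\mu$ if $c(\nu)\le c(\mu)$ in dominance order, $\nu\sim\mu$ if $c(\nu)=c(\mu)$, and $\nu\prec\mu$ if $c(\nu)<c(\mu)$.

Number the distinct values in the symbol $k=1,2,\dots$ from the largest down, and call them *levels*. Put $a_k=\alpha_i$ if $A_i$ is at level $k$, and $b_k=\beta_j$ if $B_j$ is at level $k$. A missing $a_k$ or $b_k$ is $0$. A level occurring in both rows is a *tie*.

A *bitableau* is a pair $T=(T_X,T_Y)$ of semistandard tableaux. We identify a tableau with its row reading word, bottom row first, and write $P$ for the Schensted insertion tableau.

The *move* $\mathsf x(k^a)$ is defined on $T$ if the first row of $T_X$ has the form $k^au$. The row may be empty when $a=0$, and $u$ may contain further letters $k$. The move is
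$$(T_X,T_Y)\longmapsto\bigl(T_X\text{ without its first row},\ P(u\,T_Y)\bigr),$$
and its *cost* is the length $|u|$. Define $\mathsf y(k^b)$ by exchanging $X$ and $Y$.

**Definition.** Let $T$ contain exactly $a_k+b_k$ letters $k$, for every $k$. For $k=1,2,\dots$ in turn:

- if level $k$ occurs only in row $A$, apply $\mathsf x(k^{a_k})$;
- if it occurs only in row $B$, apply $\mathsf y(k^{b_k})$;
- if it is a tie, apply both moves, starting with $\mathsf x$ if the current $T_X$ contains at least $a_k$ letters $k$, and with $\mathsf y$ otherwise.

Let $\operatorname{Cat}(\mu)$ be the set of $T$ for which all these moves are defined, and let $d(T)$ be the total cost. With $s_{(\gamma,\delta)}=s_\gamma[X]s_\delta[Y]$, put
$$G_\mu=\sum_{T\in\operatorname{Cat}(\mu)}q^{d(T)}s_{\operatorname{shape}(T)}=\sum_\nu K_{\nu\mu}(q)\,s_\nu .$$
Increasing $m$ and $m'$ only appends levels with $a_k=b_k=0$. So neither $G_\mu$ nor $\preceq$ depends on their choice.

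### 1.3. Results

Let $W_n$ be the Weyl group of type $B_n$. Identify its irreducible character $\chi^\nu$ with $s_\nu$, so that $((n),\varnothing)$ labels the trivial character. For class functions on a Weyl group $W$, put
$$\langle f,g\rangle_q=\frac1{|W|}\sum_{v\in W}f(v)g(v)\det(1-qv).\tag{1}$$
Scalars lie in $\mathbb Q((q))$. Let $V_\mu$ be the span of the $s_\nu$ with $\nu\succ\mu$.

For any integer vector $\gamma$, put $s_\gamma=\det(h_{\gamma_i-i+j})$. Take variables $z_1,\dots,z_m,w_1,\dots,w_{m'}$. Let $\Theta$ be the linear map $z^\gamma w^\delta\mapsto s_\gamma[X]s_\delta[Y]$, applied coefficientwise in $q$. Define
$$H_\mu=\Theta\Bigl(z^\alpha w^\beta\prod_{i,j}F_{ij}\Bigr),\qquad
F_{ij}=\begin{cases}(1-qz_i/w_j)^{-1}&A_i>B_j,\\ (1-qw_j/z_i)^{-1}&A_i<B_j,\\ \sum_{l\in\mathbb Z}q^{|l|}(z_i/w_j)^l&A_i=B_j.\end{cases}\tag{2}$$

**Theorem 1.** For all $r\ge2$, $\sigma\ge0$ and $\mu$:

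(a) $G_\mu=H_\mu$.

(b) $G_\mu$ is the unique element of $s_\mu+V_\mu$ orthogonal to $V_\mu$ for the form (1). Moreover, $\langle G_\mu,G_\nu\rangle_q=0$ unless $\mu\sim\nu$.

Thus the $K_{\nu\mu}(q)$ solve the Lusztig–Shoji orthogonality equations for all these symbols.

Now take $r=2$. The blocks of the generalized Springer correspondence over $\mathbb C$ are indexed by integers $\kappa\ge0$:

| Group | $\dim V$ | $\sigma$ |
|---|---|---|
| $Sp(V)$ | $2n+\kappa(\kappa+1)$ | $2\kappa+1$ |
| $SO(V)$ | $2n+\kappa^2$ | $2\kappa$ |

The relative Weyl group $W$ is $W_n$ for $\sigma>0$. For $\sigma=0$ it is $W(D_n)$, and we assume $n\ge2$. Each irreducible character $\chi$ of $W$ corresponds to a nilpotent orbit $\mathcal O_\chi$ with a local system $\mathcal L_\chi$. With intersection complexes starting in degree $0$, define
$$\mathsf P_\chi=\sum_{\psi,\,i}\bigl[\mathcal H^{2i}IC(\overline{\mathcal O}_\psi,\mathcal L_\psi)|_{\mathcal O_\chi}:\mathcal L_\chi\bigr]\;q^{(\dim\mathcal O_\psi-\dim\mathcal O_\chi)/2-i}\,\psi .$$
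The ordinary Springer correspondences of types B, C, D are the cases $\sigma=2,1,0$. In these cases, if $x\in\mathcal O_\chi$ and $\phi$ is the character of the component group $A(x)$ defining $\mathcal L_\chi$, then by [BM]
$$\mathsf P_\chi=\sum_i q^{\dim\mathcal B_x-i}\operatorname{ch}\operatorname{Hom}_{A(x)}\bigl(\phi,H^{2i}(\mathcal B_x)\bigr).$$

**Theorem 2.** Let $r=2$.

(a) If $\sigma>0$, then for every bipartition $\mu$ of $n$,
$$\mathsf P_{\chi^\mu}=\sum_{T\in\operatorname{Cat}(\mu)}q^{d(T)}\chi^{\operatorname{shape}(T)} .$$

(b) If $\sigma=0$ and $\alpha\ne\beta$, then $\mathsf P_{\chi^{\{\alpha,\beta\}}}=\operatorname{Res}G_{(\alpha,\beta)}$, where $\operatorname{Res}$ is restriction to $W(D_n)$.

(c) For $\sigma=0$ and the very even orbits,
$$\mathsf P_{\chi^{\{\alpha,\alpha\}\pm}}=\tfrac12\operatorname{Res}G_{(\alpha,\alpha)}\pm\tfrac12\sum_{\gamma\vdash n/2}K^A_{\gamma\alpha}(q^2)\bigl(\chi^{\{\gamma,\gamma\}+}-\chi^{\{\gamma,\gamma\}-}\bigr).$$
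Here $K^A$ is the usual Kostka–Foulkes polynomial, and the labels $\pm$ are fixed in §6.

The representation computed by Kim is obtained by setting $q=1$ and summing over the local systems on an orbit. To my knowledge, Theorem 2 is the first positive rule for these graded multiplicities, and (2) is the first closed formula for them without a restriction on the orbit. A subtraction remains only for the split characters in (c).

Taking $r=2n+2$ and $\sigma=n+1$ in Theorem 1 makes $\preceq$ the dominance order on $(\alpha_1,\beta_1,\alpha_2,\beta_2,\dots)$. This gives a tableau formula for the double Kostka polynomials of arbitrary weight.

**Example.** Consider $Sp_6$ and Jordan type $(2,2,1,1)$. The trivial local system has $\mu=((1),(1,1))$, with $A=(0,-3,\dots)$ and $B=(-1,-3,\dots)$. The moves are $\mathsf x(1),\mathsf y(2),\mathsf x(3^0),\mathsf y(3)$. With slashes separating rows, $\operatorname{Cat}(\mu)$ is:

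| $d(T)$ | $T$ |
|---|---|
| 0 | $(1,\ 2/3)$ |
| 1 | $(13,\ 2)$ and $(1/3,\ 2)$ |
| 2 | $(1,\ 23)$ and $(12/3,\ \varnothing)$ |
| 3 | $(12,\ 3)$ |
| 4 | $(123,\ \varnothing)$ |

The other local system has $\mu=(\varnothing,(2,1))$. Its bitableaux are $(\varnothing,11/3)$, $(3,11)$, $(\varnothing,113)$, with costs $0,1,2$. The even Betti numbers of the Springer fiber are therefore $1,3,6,9,5$.

**Sources of the method.** Section 3 adapts the affine Demazure crystal approach to catabolism of Blasiak–Morse–Pun [BMP], which builds on Naoi [N]. Here the affine Dynkin diagram is cut at two independently moving nodes. Affine type A geometry was used for Kostka–Shoji polynomials in [FI]. Section 5 is guided by the resemblance of (2) to Blattner's formula for $U(m,m')$, with the symbol playing the role of Vogan's $\mu+2\rho_c$ [V]. Reducing type D to types B and A goes back to [S3].

## 2. Programs

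We use plethystic notation and the Hall pairing $\langle\,,\rangle$, for which the $s_\nu$ are orthonormal. The Bernstein operators satisfy $S_as_\gamma=s_{(a,\gamma)}$ for all integer vectors $\gamma$, and $S_aS_{b+1}=-S_bS_{a+1}$ [M, I.5]. Define
$$\mathsf X_a=\sum_{l\ge0}q^l\,S_{a+l}^X\,h_l[Y]^\perp,\qquad \mathsf Y_b=\sum_{l\ge0}q^l\,S_{b+l}^Y\,h_l[X]^\perp .$$
These are the creation operators of [OS1] for the two-vertex cyclic quiver. The relations above give
$$\mathsf X_a\mathsf X_{a+1}=\mathsf Y_b\mathsf Y_{b+1}=0,\qquad \mathsf X_{-1}(1)=0.\tag{3}$$

A *program* $\Pi$ is a finite sequence of moves $\mathsf x(k^a)$ and $\mathsf y(k^b)$ in which the letters weakly increase and each letter is used at most once in each colour, $\mathsf x$ or $\mathsf y$. Exponents are integers, and a move with a negative exponent is never defined. The *content* $\theta$ of $\Pi$ records the total exponent $\theta_k$ of each letter. Call $\Pi$ *dominant* if, in each colour, its exponents are nonnegative and weakly decreasing.

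Let $\operatorname{Cat}(\Pi)$ be the set of bitableaux of content $\theta$ to which the moves can be applied in order. Define the total cost $d$ and the generating function $G_\Pi$ as before. Let $H_\Pi$ be the product of the corresponding operators $\mathsf X_a,\mathsf Y_b$, with the first move leftmost, applied to $1$.

The Jacobi–Trudi determinant gives $h_l^\perp s_\delta=\sum s_{\delta-\eta}$, summed over nonnegative vectors $\eta$ of sum $l$. Suppose the $\mathsf x$-exponents of $\Pi$ form the vector $\alpha'$ and the $\mathsf y$-exponents form $\beta'$. Induction on the number of moves then gives
$$H_\Pi=\Theta\Bigl(z^{\alpha'}w^{\beta'}\prod_{i,j}\bigl(1-q(z_i/w_j)^{\pm1}\bigr)^{-1}\Bigr),\tag{4}$$
with sign $+$ exactly when the $i$-th $\mathsf x$-move precedes the $j$-th $\mathsf y$-move.

## 3. Dominant programs

**Proposition 3.** If $\Pi$ is dominant, then $G_\Pi=H_\Pi$.

### 3.1. Facts about crystals

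We use crystals of $\widehat{\mathfrak{sl}}_N$, with nodes $p\in\mathbb Z/N$, regarded as coloured directed graphs. Tensor products follow Kashiwara's convention: $f_p$ acts on the left factor of $b\otimes b'$ exactly when $\varphi_p(b)>\varepsilon_p(b')$.

Let $\Lambda_p$ be the fundamental weights. For dominant $\Xi=\sum\Xi_p\Lambda_p$, let $u_\Xi$ be the highest element of $B(\Xi)$. Then
$$e_p(u_\Xi\otimes b)=\begin{cases}u_\Xi\otimes e_pb&\varepsilon_p(b)>\Xi_p,\\0&\text{otherwise.}\end{cases}\tag{5}$$
We identify $B(\Xi+\Xi')$ with the component of $u_\Xi\otimes u_{\Xi'}$.

For a subset $E$ of a crystal, let $\mathcal F_pE$ be the set of nonzero elements $f_p^lb$ with $b\in E$ and $l\ge0$. A *Demazure crystal* is a set $\mathcal F_{p_1}\cdots\mathcal F_{p_l}\{u_\Xi\}$. Call $E$ *good* if it is a finite union of Demazure crystals, each lying in a connected component isomorphic to some $B(\Xi)$. If $E$ is good, so is $\mathcal F_pE$.

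Let $B^l$ be the crystal of multisets of size $l$ in $\mathbb Z/N$, where $f_p$ changes one $p$ to $p+1$. We use three published results.

**(C1)** [Kas] A Demazure crystal, and hence a good set, meets each $p$-string in the empty set, its top element, or the whole string. In particular, it is closed under every $e_p$, where nonzero.

**(C2)** [J, LLM] If $E\subset C$ is good and $\Xi$ is dominant, then $u_\Xi\otimes E\subset B(\Xi)\otimes C$ is good.

**(C3)** [KMN] There is an isomorphism $B(\sum_{t=1}^l\Lambda_{p_t})\otimes B^l\cong B(\sum_{t=1}^l\Lambda_{p_t+1})$. The highest element on the left is $u\otimes\{p_1+1,\dots,p_l+1\}$.

A *frame* is a pair $(i,j)$ of distinct nodes. It divides $\mathbb Z/N$ into the $X$-arc $i+1,\dots,j$ and the $Y$-arc $j+1,\dots,i$. Put $J=\mathbb Z/N\setminus\{i,j\}$.

Call a function $d$ on a good set an *$(i,j)$-grading* if $e_i$ and $e_j$ lower it by $1$ and all other $e_p$ preserve it. Such a function extends to an $(i,j)$-grading on every component meeting the set. Indeed, the number of $p$-arrows on a path from $u_\Xi$ to $b\in B(\Xi)$ is determined by the affine weight of $b$.

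**Lemma 4.** Suppose both arcs have at least two positions. Let $\Lambda=a\Lambda_i+l\Lambda_j$ and $\Lambda^+=a\Lambda_{i+1}+l\Lambda_j$, with $a\ge0$ and $0\le b\le l$. For multisets $y\in B^b$ supported on $j+1,\dots,i+1$, the assignment
$$u_{\Lambda^+}\otimes y\longmapsto u_\Lambda\otimes\bigl(y\cup\{(i+1)^a\}\bigr)$$
extends to an isomorphism from a component of $B(\Lambda^+)\otimes B^b$ to a component of $B(\Lambda)\otimes B^{a+b}$.

*Proof.* First take $y=\{(j+1)^b\}$. Apply (C3), tensored on the left with the highest weight crystal of the unused part of $\Lambda^+$ or $\Lambda$. It shows that both sides are highest elements of components isomorphic to
$$B\bigl(a\Lambda_{i+1}+(l-b)\Lambda_j+b\Lambda_{j+1}\bigr).$$
This defines the isomorphism.

Every other permitted $y$ is reached by operators $f_p$ with $p\in\{j+1,\dots,i\}$. On the left they act on $y$, because $\varphi_p(u_{\Lambda^+})=0$. On the right they make the same change to $y$. Indeed, $\varphi_p(u_\Lambda)=0$ for such $p\ne i$, while $\varphi_i(u_\Lambda)=a\le\varepsilon_i(y\cup\{(i+1)^a\})$. ∎

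Identify $B_\theta=B^{\theta_1}\otimes B^{\theta_2}\otimes\cdots$ with the set of tuples $R=(R_p)_{p\in\mathbb Z/N}$ of weakly increasing words of total content $\theta$. The $k$-th factor records the rows containing the letters $k$.

The operator $e_p$ moves one letter from $R_{p+1}$ to $R_p$ and preserves the Knuth class of $R_{p+1}R_p$. It vanishes exactly when these two rows form a tableau with top row $R_p$. This is the standard crystal form of jeu de taquin; see [vL].

Consequently, the $J$-highest elements are the bitableaux, with $T_X$ written in rows $i+1,i+2,\dots$ and $T_Y$ in rows $j+1,j+2,\dots$. The highest element of the $J$-component of $R$ is
$$\operatorname{rect}_{i,j}(R)=\bigl(P(R_j\cdots R_{i+1}),\ P(R_i\cdots R_{j+1})\bigr).$$
Give $R$ the weight $\prod_p\xi_p^{|R_p|}$, and let $X,Y$ be the alphabets of variables $\xi_p$ on the two arcs. The $J$-component of a bitableau $T$ has character $s_{\operatorname{shape}(T)}$.

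### 3.2. Proof of Proposition 3

Suppose $\Pi$ has $t$ moves and total content $n$. Take any $N$ and any frame whose arcs both have more than $n+t+1$ positions. Let $l_X,l_Y$ be the exponents of the first $\mathsf x$-move and the first $\mathsf y$-move, taken to be $0$ if absent. Put
$$\Lambda=l_X\Lambda_i+l_Y\Lambda_j,\qquad E=\{R\in B_\theta:\operatorname{rect}_{i,j}R\in\operatorname{Cat}(\Pi)\},\qquad d(R)=d(\operatorname{rect}_{i,j}R).$$
We prove by induction on $t$ that $u_\Lambda\otimes E$ is good, that $d$ is an $(i,j)$-grading on it, and that $G_\Pi=H_\Pi$.

The case $t=0$ is trivial. By symmetry, assume the first move is $\mathsf x(k^a)$. Let $\Pi'$ be the rest of the program. Let $\Lambda',E',d'$ be its data for the frame $(i+1,j)$.

*Step 1.* Put $\Lambda^+=a\Lambda_{i+1}+l_Y\Lambda_j$. Since $\Pi$ is dominant, $\Lambda^+-\Lambda'$ is dominant. By (C2), $u_{\Lambda^+}\otimes E'$ is good. By (5), its raising arrows are among those of $u_{\Lambda'}\otimes E'$. So $d'$ is an $(i+1,j)$-grading on it.

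*Step 2.* Let $\iota$ prepend $k^a$ to row $i+1$, and let $b$ be the total exponent of $k$ in $\Pi'$. If $b>0$, then $\Pi'$ begins with $\mathsf y(k^b)$. In that case $b=l_Y$, and every $R\in E'$ has all its letters $k$ in rows $j+1,\dots,i+1$.

So Lemma 4 applies whether or not $b=0$. Tensor its isomorphism with the factors belonging to letters larger than $k$. The result sends $u_{\Lambda^+}\otimes R$ to $u_\Lambda\otimes\iota R$ for all $R\in E'$. Hence $u_\Lambda\otimes\iota E'$ is good.

Define $d''(\iota R)=d'(R)+|R_{i+1}|$. Under $e_i,e_{i+1},e_j$, the two summands change by $(0,-1)$, $(-1,1)$, $(-1,0)$, respectively. The other $e_p$ change neither. Thus $d''$ is an $(i,j)$-grading.

*Step 3.* Let $T$ be a bitableau of content $\theta$. The move $\mathsf x(k^a)$ is defined on $T$ exactly when $T=\iota R$ for some $R$. Its result is then $\operatorname{rect}_{i+1,j}R$, and its cost is $|R_{i+1}|$. Therefore
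$$T\in\operatorname{Cat}(\Pi)\iff T\in\iota E',$$
and in that case $d(T)=d''(T)$.

For $p\in J$, the crystal operators on $u_\Lambda\otimes R$ act on $R$. By (C1), $\iota E'$ contains the highest element of every $J$-component it meets. So $E$ is the union of these components. Choose a reduced word $p_1\cdots p_l$ for the longest element of the Weyl group of $J$. Applying $\mathcal F_{p_1}\cdots\mathcal F_{p_l}$ to a $J$-highest element gives its whole $J$-component [Kas]. Hence
$$E=\mathcal F_{p_1}\cdots\mathcal F_{p_l}(\iota E').$$
It follows that $u_\Lambda\otimes E$ is good. The extension of $d''$ is constant on $J$-components, so it equals $d$.

*Step 4.* Take characters, including the factor $q^d$. By (C1), for $p\in J$ the operation $\mathcal F_p$ acts on the characters of these good sets as the Demazure operator. The product of these operators along the reduced word is the Weyl symmetrizer $\pi_J$. With $\xi=\xi_{i+1}$, we obtain
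$$G_\Pi[X,Y]=\pi_J\bigl(\xi^aG_{\Pi'}[X-\xi,\,Y+q\xi]\bigr).$$
By Weyl's formula,
$$\pi_J\bigl(\xi^as_\gamma[X-\xi]s_\delta[Y+q\xi]\bigr)=\sum_{l\ge0}q^ls_{(a+l,\gamma)}[X]\,(h_l^\perp s_\delta)[Y]=\mathsf X_a s_{(\gamma,\delta)}.$$
Both alphabets have more than $n$ variables. So $G_\Pi=\mathsf X_aG_{\Pi'}=H_\Pi$ as symmetric functions. ∎

## 4. Ties: proof of Theorem 1(a)

For each set $Z$ of ties of $\mu$, define a program $\Pi_Z$ by going through the levels in order. At an untied level, use the move of §1.2. At a tie $k$ with $(a_k,b_k)=(a,b)$, use
$$\mathsf x(k^a),\ \mathsf y(k^b)\quad\text{if }k\notin Z,\qquad\qquad \mathsf y(k^{b+1}),\ \mathsf x(k^{a-1})\quad\text{if }k\in Z.$$
Since
$$\sum_{l\in\mathbb Z}q^{|l|}(z/w)^l=\frac1{1-qz/w}+\frac{qw/z}{1-qw/z},$$
formula (4) gives
$$H_\mu=\sum_Zq^{|Z|}H_{\Pi_Z}.\tag{6}$$

The tableaux decompose in the same way. On reaching a tie $k$, all smaller letters have been deleted. So the $a+b$ letters $k$ stand at the beginnings of the two first rows, and exactly one of $\mathsf x(k^a)$ and $\mathsf y(k^{b+1})$ is defined.

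In the first case, the rule agrees with the choice $k\notin Z$. In the second, it applies $\mathsf y(k^b),\mathsf x(k^a)$. If all letters of a word $u$ are at least $k$, then $P(ku)$ is $P(u)$ with $k$ prepended to its first row. So this pair of moves is defined exactly when $\mathsf y(k^{b+1}),\mathsf x(k^{a-1})$ is. It has the same result and costs one more. Thus
$$G_\mu=\sum_Zq^{|Z|}G_{\Pi_Z}.\tag{7}$$

By Proposition 3, it remains to show that $G_{\Pi_Z}=H_{\Pi_Z}=0$ when $\Pi_Z$ is not dominant. Note that every other level is at distance at least $r$ from a tie. There are three cases.

1. *The $\mathsf x$-exponents increase somewhere.* Then $\alpha_i=\alpha_{i+1}$ for some $i$, the level of $A_i$ is in $Z$, and the level of $A_{i+1}=A_i-r$ is not. These levels are consecutive. The first ends with its $\mathsf x$-move and the second begins with its $\mathsf x$-move.
2. *The $\mathsf y$-exponents increase somewhere.* Then $\beta_j=\beta_{j+1}$ for some $j$, the level of $B_{j+1}=B_j-r$ is in $Z$, and the level of $B_j$ is not. Again the two $\mathsf y$-moves are adjacent.
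3. *Both sequences weakly decrease, but some exponent is negative.* Then the level of $A_m$ is in $Z$. Since $0\le A_m-B_{m'}<r$, it is the last level. The program ends with an $\mathsf x$-move of exponent $-1$.

In every case $H_{\Pi_Z}=0$ by (3). In case 3, $\operatorname{Cat}(\Pi_Z)$ is empty by definition.

In cases 1 and 2, there are adjacent moves of one colour with arguments $k^l$ and $(k+1)^{l+1}$. Just before the first, there are exactly $l$ letters $k$ and no smaller letters. Every $k+1$ outside the first row lies below a $k$. So after that row is removed, the tableau of this colour has at most $l$ letters $k+1$, and the second move is undefined. Thus $G_{\Pi_Z}=0$.

Comparing (6) and (7) proves Theorem 1(a). In particular, $H_\mu$ does not depend on $m,m'$. ∎

## 5. Orthogonality: proof of Theorem 1(b)

Fix $\mu$ and put $M=m+m'$. Number the coordinates of $\mathbb Z^m\times\mathbb Z^{m'}$ so that the symbol of $\mu$ reads $c_1\ge\dots\ge c_M$. Rename the variables $z_i,w_j$ as $u_1,\dots,u_M$ accordingly. The *colour* of a coordinate is its row in the symbol.

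A *root* is a vector $\epsilon_g-\epsilon_h$ with $g<h$. It is:

- a *tie root* if $c_g=c_h$;
- *pure* if $g$ and $h$ have the same colour;
- *mixed* otherwise.

Let $\rho$ have entry $-i$ at the coordinate of $A_i$ and $-j$ at that of $B_j$. A *dominant weight* $\nu=(\gamma,\delta)$ is a pair of weakly decreasing integer vectors, possibly with negative entries. Its symbol is
$$\operatorname{sy}(\nu)=\nu+r\rho+\sigma\mathbf 1_A,$$
where $\mathbf 1_A$ is the indicator vector of row $A$. Let $C_p(\nu)$ be the sum of the $p$ largest entries of $\operatorname{sy}(\nu)$.

Let $\pi$ be the Weyl symmetrizer of $GL_m\times GL_{m'}$, and let $\operatorname{ch}_\nu$ be its irreducible characters. If
$$\eta+\rho=v(\nu+\rho),\qquad v\in S_m\times S_{m'},\quad \nu\text{ dominant},\tag{8}$$
then $\pi(u^\eta)=\operatorname{sgn}(v)\operatorname{ch}_\nu$. If $\nu$ also has nonnegative entries, then $\Theta(u^\eta)=\operatorname{sgn}(v)s_\nu$. In all remaining cases the respective values are zero.

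### 5.1. Upper triangularity

**Lemma 5.** $H_\mu\in s_\mu+V_\mu$.

*Proof.* Let $u^\eta$ be a term in the expansion of (2) that contributes to $s_\nu$, with $v$ as in (8). Then $\eta-\mu$ is a nonnegative combination of mixed roots plus an integer combination of tie roots. Also $\nu-\eta$ is a nonnegative combination of pure roots, and it is zero only if $v=1$.

Call $p$ a *break* if $c_p>c_{p+1}$, or if $p\in\{0,M\}$. At every break,
$$C_p(\nu)\ge\operatorname{sy}(\nu)_1+\dots+\operatorname{sy}(\nu)_p\ge C_p(\mu).\tag{9}$$
If $p$ is not a break, then $p-1$ and $p+1$ are breaks, and $C_p(\mu)$ is the mean of $C_{p-1}(\mu)$ and $C_{p+1}(\mu)$. Since $C_p(\nu)$ is concave in $p$, we conclude that $\nu\succeq\mu$.

Suppose $\nu\sim\mu$. Any pure or mixed root would make (9) strict at some break. So $v=1$ and only tie roots occur. If the tie root $\epsilon_p-\epsilon_{p+1}$ has coefficient $l$, then $C_p(\nu)\ge C_p(\mu)+|l|$, so $l=0$. The term is therefore $u^\mu$, with coefficient $1$. ∎

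### 5.2. An inequality for symbols

For $I\subset\{1,\dots,M\}$, let $\operatorname{pure}(I)$ and $\operatorname{mixed}(I)$ count the pure and mixed roots $\epsilon_g-\epsilon_h$ with $g\notin I$ and $h\in I$.

**Lemma 6.** If $|I|=p$, then
$$\sum_{h\in I}c_h+\operatorname{mixed}(I)+(r-1)\operatorname{pure}(I)\le C_p(\mu).$$

*Proof.* Define an integer vector $c'$ by $c'_M=0$ and
$$c'_h-c'_{h+1}=\begin{cases}0&\text{if }c_h=c_{h+1},\\2&\text{if }c_h>c_{h+1}\text{ and some row contains both values},\\1&\text{otherwise.}\end{cases}$$
Then $c''=c-c'$ is weakly decreasing.

We claim that $c''_g-c''_h\ge r-2$ whenever $g<h$ are consecutive coordinates of one colour. This is clear if a gap of the second kind lies between them. Otherwise, none of the levels from $c_g$ to $c_h$ is a tie, and their colours alternate. Then $h=g+2$ and $c'_g-c'_h=2$, which proves the claim.

Moving the elements of $I$ to the first coordinates of their colours takes $\operatorname{pure}(I)$ steps. Hence
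$$\sum_{h\in I}c''_h+(r-2)\operatorname{pure}(I)\le c''_1+\dots+c''_p.\tag{10}$$

Next, let $\tilde c$ be $c'$ plus half the sum of the tie roots. Each gap of $c'$ adjacent to a tie equals $2$, so all gaps of $\tilde c$ are at least $1$. Let $\operatorname{inv}(I)$ count all pairs $g<h$ with $g\notin I$ and $h\in I$. Then
$$\sum_{h\in I}c'_h+\operatorname{mixed}(I)+\operatorname{pure}(I)\le\sum_{h\in I}\tilde c_h+\operatorname{inv}(I)\le\sum_{h\le p}\tilde c_h\le\sum_{h\le p}c'_h+\tfrac12 .$$
For the first inequality, a tie lowers the sum over $I$ by $\frac12$ only when it contributes $1$ to $\operatorname{inv}(I)$. By integrality, the final $\frac12$ can be dropped when comparing the two ends. Adding (10) proves the lemma. ∎

### 5.3. Lower triangularity

Put $p_k^\pm=p_k[X]\pm p_k[Y]$. Let $\tau$ be the ring homomorphism with $\tau p_k^\pm=(1\mp q^k)p_k^\pm$. Under the Frobenius map, $p_k^+$ and $p_k^-$ correspond to positive and negative $k$-cycles. Hence $\langle f,g\rangle_q=\langle f,\tau g\rangle$.

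Evaluate symmetric functions at $X=z$ and $Y=w$. Let $\int$ denote normalized Haar integration on $U(m)\times U(m')$, coefficientwise in $q$. A bar inverts the variables and fixes $q$. Put
$$\mathcal E=\prod_{i,j}(1-qz_i/w_j)^{-1}(1-qw_j/z_i)^{-1}.$$
The next lemma is a stable moment computation of the kind used in [DS].

**Lemma 7.** Let $f,g$ have degree $n$ and coefficients in $\mathbb Q[[q]]$. If $m,m'>n+D$, then
$$\int f\,\overline{\tau g}\;\mathcal E\equiv\langle f,g\rangle\prod_{k\ge1}(1-q^{2k})^{-1}\pmod{q^{D+1}}.$$

*Proof.* We have
$$\mathcal E=\exp\sum_{k\ge1}\frac{q^k}{2k}\bigl(p_k^+\overline{p_k^+}-p_k^-\overline{p_k^-}\bigr).$$
Modulo $q^{D+1}$, only pairings of symmetric functions of degree at most $n+D$ occur. For these, the Haar pairing equals the Hall pairing, by orthonormality of Schur functions.

The monomials $\prod_{k,\varepsilon}(p_k^\varepsilon)^{a_{k,\varepsilon}}$ are orthogonal, with squared norms $\prod(2k)^{a_{k,\varepsilon}}a_{k,\varepsilon}!$. Inserting $\mathcal E$ preserves their orthogonality and multiplies the squared norm by
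$$\prod_{k,\varepsilon}\sum_{l\ge0}\binom{a_{k,\varepsilon}+l}{l}(\varepsilon q^k)^l=\prod_{k,\varepsilon}(1-\varepsilon q^k)^{-a_{k,\varepsilon}-1}.$$
The map $\tau$ cancels the exponents $-a_{k,\varepsilon}$. ∎

**Lemma 8.** $\langle H_\mu,s_\nu\rangle_q=0$ unless $\nu\preceq\mu$.

*Proof.* Fix $D$. By §4 we may take $m,m'>n+D$. Let $t$ be the number of ties. At a tie,
$$F_{ij}=\frac{1-q^2}{(1-qz_i/w_j)(1-qw_j/z_i)}.$$
Since $\mathcal E$ is symmetric, $\pi(u^\mu\prod F_{ij})=\mathcal E\,\mathcal R$, where
$$\mathcal R=(1-q^2)^t\,\pi\Bigl(u^\mu\prod_{\zeta\text{ mixed}}(1-qu^{-\zeta})\Bigr).$$
Therefore $\langle H_\mu,g\rangle=\int\mathcal R\,\bar g\,\mathcal E$ for every $g$ of degree $n$.

Suppose $\operatorname{ch}_\omega$, with $\omega=(\gamma,\delta)$, occurs in $\mathcal R$. Then $v(\omega+\rho)=\mu+\rho-\sum_{\zeta\in U}\zeta$ for some $v$ and some set $U$ of mixed roots. Also $\rho-v\rho$ is the sum of a set $U'$ of pure roots. Hence
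$$v\operatorname{sy}(\omega)=c-\sum_{\zeta\in U}\zeta-(r-1)\sum_{\zeta\in U'}\zeta .$$
Lemma 6 gives $C_p(\omega)\le C_p(\mu)$ for all $p$, with equality for $p=M$.

The two smallest entries of $c$ are $\sigma-rm$ and $-rm'$. So the case $p=M-2$ gives $\gamma_m+\delta_{m'}\ge0$. If $\operatorname{ch}_\omega$ occurs in $q$-degree at most $D$, then the entry sums of $\gamma$ and $\delta$ are each at most $n+D$. As $m,m'>n+D$, this forces $\gamma_m\le0$ and $\delta_{m'}\le0$. Thus both are zero, and $\omega$ is a bipartition of $n$.

Modulo $q^{D+1}$, then, $\mathcal R$ is a combination of the $s_\omega$ for bipartitions $\omega\preceq\mu$. If $\nu\not\preceq\mu$, Lemma 7 gives
$$\langle H_\mu,s_\nu\rangle_q=\int\mathcal R\,\overline{\tau s_\nu}\;\mathcal E\equiv0\pmod{q^{D+1}}.$$
Since $D$ is arbitrary, the pairing is zero. ∎

*Proof of Theorem 1(b).* By Lemmas 5 and 8, $H_\mu$ lies in $s_\mu+V_\mu$ and is orthogonal to $V_\mu$. The Gram matrix of (1) on $V_\mu$ is the identity at $q=0$. So the form is nondegenerate on $V_\mu$, which gives uniqueness. If $\langle H_\mu,H_\nu\rangle_q\ne0$, the same two lemmas give $\nu\preceq\mu$. By symmetry of the form, $\nu\sim\mu$. ∎

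## 6. Proof of Theorem 2

We use two standard facts.

**The correspondence** ([L1, §§12–13]; see [W, La] for symbols in decreasing notation). The orbit attached to $\mu$ has the following Jordan type $\lambda$, where $c=c(\mu)$:
$$\lambda_p=2c_p+2p+1-\sigma\quad\text{if $c_p$ is untied},$$
$$\lambda_p=\lambda_{p+1}=2c_p+2p+2-\sigma\quad\text{if }c_p=c_{p+1}.$$
On a nonzero untied part $\lambda_p$, the local system has sign $(-1)^{p+\kappa-1}$ if $c_p$ is in row $A$, and the opposite sign otherwise. For orthogonal groups, these signs are taken up to a global change. When $\sigma=0$, this description applies to the irreducible constituents of $\operatorname{Res}\chi^\mu$.

**Orthogonality** ([S1], [L2, §24]; see [Kat, §§2–3] for this form). The difference $\mathsf P_\chi-\chi$ involves only characters $\psi$ with $\mathcal O_\chi\subset\overline{\mathcal O}_\psi\setminus\mathcal O_\psi$. Moreover, $\langle\mathsf P_\chi,\mathsf P_\psi\rangle_q=0$ if $\mathcal O_\chi\ne\mathcal O_\psi$.

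The first fact gives
$$\lambda_1+\dots+\lambda_p=2C_p(\mu)+p(p+2-\sigma)+\begin{cases}1&c_p=c_{p+1},\\0&\text{otherwise.}\end{cases}$$
Since $C_p$ is an integer and $c$ determines $\lambda$, strict dominance $\lambda(\mu)<\lambda(\nu)$ implies $\mu\prec\nu$. Strict inclusion of orbit closures implies strict dominance of Jordan types.

**(a)** It follows that $\mathsf P_{\chi^\mu}\in s_\mu+V_\mu$, and that $V_\mu$ is spanned by the $\mathsf P_{\chi^\nu}$ with $\nu\succ\mu$. These belong to other orbits, so $\mathsf P_{\chi^\mu}$ is orthogonal to $V_\mu$. Theorem 1(b) gives $\mathsf P_{\chi^\mu}=G_\mu$.

**(b)** Let $V^D_\mu$ be the span of the irreducible constituents of all $\operatorname{Res}\chi^\nu$ with $\nu\succ\mu$. By the same argument, for each constituent $\chi$ of $\operatorname{Res}\chi^\mu$, the function $\mathsf P_\chi$ is the unique element of $\chi+V^D_\mu$ orthogonal to $V^D_\mu$.

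For $\sigma=0$ we have $(\gamma,\delta)\sim(\delta,\gamma)$, so induction maps $V_\mu^D$ into $V_\mu$. By Frobenius reciprocity, $\operatorname{Res}G_\mu$ is orthogonal to $V_\mu^D$. It also lies in $\operatorname{Res}\chi^\mu+V_\mu^D$. So it is the sum of the $\mathsf P_\chi$ over the constituents $\chi$ of $\operatorname{Res}\chi^\mu$. This proves (b), and determines the sum of the two functions in (c).

**(c)** Put $\Delta_\gamma=\chi^{\{\gamma,\gamma\}+}-\chi^{\{\gamma,\gamma\}-}$. This function is supported on the split classes $(2\eta,\varnothing)\pm$ with $\eta\vdash n/2$. We choose the labels so that its values there are $\pm2^{\ell(\eta)}\chi^\gamma(\eta)$ [GP, §10.4]. The centralizers of these classes have order $4^{\ell(\eta)}z_\eta$, so
$$\langle\Delta_\gamma,\Delta_\delta\rangle_q=2\bigl\langle s_\gamma[(1-q^2)X],s_\delta[X]\bigr\rangle .$$

Let $\mu=(\alpha,\alpha)$ and $\Phi=\sum_\gamma K^A_{\gamma\alpha}(q^2)\Delta_\gamma$. We have $(\gamma,\gamma)\succ\mu$ exactly when $\gamma>\alpha$, so $\Phi\in\Delta_\alpha+V_\mu^D$. By [M, Chapter III],
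$$\sum_\gamma K^A_{\gamma\alpha}(t)s_\gamma[(1-t)X]=Q_\alpha(X;t),$$
and this Hall–Littlewood function involves only the $s_\delta$ with $\delta\le\alpha$. Thus $\Phi$ is orthogonal to $\Delta_\delta$ for $\delta>\alpha$. It is also orthogonal to every restriction from $W_n$, since it takes opposite values on paired split classes.

Hence $\Phi$ is orthogonal to $V_\mu^D$. Uniqueness gives
$$\Phi=\mathsf P_{\chi^{\{\alpha,\alpha\}+}}-\mathsf P_{\chi^{\{\alpha,\alpha\}-}}.$$
Together with the sum found in (b), this proves (c). ∎
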